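\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[On the splitting conjecture for SKK groups]{On the splitting conjecture for the fundamental group of the cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\SKK}{\mathrm{SKK}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\calC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
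\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}

\begin{document}

\begin{abstract}
The fundamental group of the $n$-dimensional cobordism category with a tangential structure is an extension of the bordism group by a cyclic group. Hoekzema, Stehouwer and Vesel\'a conjectured that this extension splits if $n$ is odd and the structure is twice stabilised. We disprove the conjecture in every odd dimension, and we decide the splitting for all bosonic symmetry types. We also show that the extension does split for $\Pin^+$-manifolds of dimension $8k+1$. This answers a question of the same authors and leads to the determination of the extension for the ten symmetry types of the tenfold way in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a tangential structure and let $\calC^\xi_n$ be the category of $n$-dimensional cobordisms with $\xi$-structure of \cite{GMTW}. A closed $n$-dimensional $\xi$-manifold determines a loop in $B\calC^\xi_n$. In this way $\pi_1B\calC^\xi_n$ is identified with the controlled cut-and-paste group $\SKK^\xi_n$, which goes back to Karras, Kreck, Neumann and Ossa \cite{KKNO}; see \cite{Ebert}, \cite{BS}, \cite{HSV1}. The characters of this group are the partition functions of invertible topological field theories. It is related to the bordism group by the \emph{SKK sequence}
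\begin{equation}\label{skk}
0\longrightarrow\langle s\rangle\longrightarrow\SKK^\xi_n\longrightarrow\Omega^\xi_n\longrightarrow 0,
\end{equation}
where $s$ is the class of the sphere $S^n=\partial D^{n+1}$. Thus, once the bordism group is known, it remains to find the order of $s$ and to solve an extension problem.

Hoekzema, Stehouwer and Vesel\'a \cite{HSV1} studied this problem systematically, and they obtained a splitting criterion for even $n$. Suppose that $n$ is odd and that $\xi$ is \emph{twice stabilised}, that is, defined on vector bundles of rank $n+2$. (Every stable structure has this property.) Then $s$ has order at most two. They showed that the Kervaire semi-characteristic splits \eqref{skk} whenever the middle Wu class of all closed $(n+1)$-dimensional $\xi$-manifolds vanishes. They also report an unpublished non-split example of Kreck, Stolz and Teichner, whose structure is not twice stabilised. In \cite{HSV2} they went on to treat $\Pin^{\pm}$-manifolds, with the exception of one congruence class of dimensions. Their work leaves two questions:
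\begin{enumerate}
\item[(1)] Does the SKK sequence split for every odd $n$ and every twice stabilised structure? That it does is \cite[Conjecture D]{HSV1}.
\item[(2)] Does it split for $\Pin^+$-manifolds of dimension $8k+1$? This is asked at the end of \cite{HSV2}. It was known for $k\le1$, where the bordism group vanishes, and it was known that the semi-characteristic is not a splitting.
\end{enumerate}

We show that the answer to Question (1) is negative and that the answer to Question (2) is positive. Theorem \ref{thm:every} gives a stable counterexample to the conjecture in every odd dimension. There are also counterexamples with finite internal symmetry groups. For manifolds whose orientation character is lifted to the quaternion group $Q_8$, the sequence is non-split in all dimensions $4k+1$. This is an instance of Theorem \ref{thm:bosonic}, which solves the extension problem for all bosonic symmetry types in all odd dimensions. For the structure $\Spin\times_{\{\pm1\}}\ZZ/8$, the sequence is non-split in all dimensions $8k+3$ (Theorem \ref{thm:cyclic}). In the remaining dimensions $8k+7$, no symmetry type gives a counterexample. Question (2) is answered in Theorem \ref{thm:pin}. In Theorem \ref{thm:tenfold} we deduce the SKK sequences of the tenfold way in all dimensions; they were determined in \cite{HSV1} up to dimension five.

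The first ingredient, the relation $[\partial W]=\chi(W)s$, can be seen through an idea that Raptis and Steimle \cite{RS} used to identify the B\"okstedt--Madsen map to $A$-theory. One enlarges the cobordism category by admitting manifolds with boundary. By a theorem of Genauer \cite{Genauer}, the loop space of the larger category is the free infinite loop space on the structure space. It is generated by discs, so an additive invariant is determined by what it does to a disc, and in \cite{RS} this turns the Euler characteristic into a map to stable homotopy. We need the Euler characteristic only on homotopy groups in degree zero, but we use it \emph{with coefficients in $\ZZ/2$}. With integer coefficients the Euler characteristic gives the order of $s$. With $\ZZ/2$-coefficients it gives the extension.

The second ingredient is a description of the cycles with $\ZZ/2$-coefficients as \emph{closed} manifolds $N$ with a $\xi$-structure on the sum of $TN$ and a M\"obius line bundle. The extension problem then becomes a question about the parity of $\chi(N)$, to which Wu's formula applies.

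Parts of this reduction have precedents. The relation $[\partial W]=\chi(W)s$ is \cite[Lemma 3.13]{HSV1}. It is observed in \cite{HSV2}, for $\Pin^+$-manifolds, that a non-split sequence yields a null-bordism of odd Euler characteristic of two copies of a manifold. Such null-bordisms are $\ZZ/2$-manifolds in the sense of Sullivan \cite{MS}, and closing them up is modelled on Wall's use of manifolds whose first Stiefel--Whitney class is integral \cite{Wall}.

\subsection*{Organization of the paper}
Section 2 collects what we need about the two cobordism categories. In section 3, we introduce M\"obius manifolds, prove the splitting criterion and express it in terms of Wu classes. Section 4 contains the counterexamples and the classification results that go with them. Section 5 treats $\Pin^+$-manifolds and the tenfold way. Section 6 comments on invertible field theories and on the cases that we leave undecided.

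\section{The cobordism categories $\calC^\xi_n$ and $\calC^\xi_{n+1,\partial}$}

Manifolds are smooth and compact, and (co)homology has coefficients in $\FF$ unless others are indicated. Throughout, $n\geq1$ and $d=n+1$.

\subsection{The category $\calC^\xi_n$}
Let $\xi\colon B\to BO(n+2)$ be a fibration with connected total space. A \emph{$\xi$-structure} on a vector bundle of rank $n+2$ is a lift of its classifying map to $B$. A $\xi$-structure on a manifold $M$ of dimension $j\le n+2$ is one on $TM\oplus\RR^{n+2-j}$. Boundaries receive their structure by means of the outward normal. An \emph{isomorphism} of $\xi$-manifolds is a diffeomorphism that preserves the structures up to homotopy. A stable structure $\xi\colon B\to BO$ is treated by pulling it back to $BO(n+2)$.

Reflection in the last coordinate reverses $d$-dimensional bordisms. Hence bordism of closed $n$-dimensional $\xi$-manifolds is an equivalence relation, and a manifold is zero in $\Omega^\xi_n$ exactly when it is a boundary.

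Write $B_j$ for the pullback of $B$ to $BO(j)$, and $\MT\xi_j$ for the Thom spectrum of the inverse of the tautological bundle over $B_j$. By \cite{GMTW} we have $\Omega B\calC^\xi_j\simeq\Omega^\infty\MT\xi_j$, and there is a cofibre sequence
\begin{equation}\label{cofibre}
\MT\xi_d\stackrel{\varepsilon}{\longrightarrow}\Sigma^\infty(B_d)_+\longrightarrow\MT\xi_n .
\end{equation}
The SKK sequence is part of its long exact sequence of homotopy groups. We use it in the following form; see \cite{HSV1} and the last section of \cite{HSV2}.

\begin{thm}\label{thm:skk}
There is an isomorphism $\SKK^\xi_n\cong\pi_1B\calC^\xi_n$ which takes a closed manifold to its loop, and the sequence \eqref{skk} is exact. If $n$ is even, then $s$ has infinite order. If $n$ is odd, then $s=0$ if some closed $d$-dimensional $\xi$-manifold has odd Euler characteristic, and $s$ has order two otherwise.
\end{thm}

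For odd $n$ there are therefore three possibilities. We call the sequence \emph{degenerate} if $s=0$. If $s\neq0$, we call it \emph{split} or \emph{non-split} in the usual sense. The conjecture asserts that it is never non-split.

\subsection{The category $\calC^\xi_{d,\partial}$}
In Genauer's category $\calC^\xi_{d,\partial}$, the objects are $\xi$-manifolds of dimension $d-1$ with boundary, and the morphisms are cobordisms with corners. Passing to the boundary is a functor $\partial\colon\calC^\xi_{d,\partial}\to\calC^\xi_n$.

\begin{thm}[Genauer \cite{Genauer}; see {\cite[\S6.1]{RS}}]\label{thm:genauer}
There is a weak equivalence $\Omega B\calC^\xi_{d,\partial}\simeq\Omega^\infty\Sigma^\infty(B_d)_+$.
\end{thm}

Raptis and Steimle show that this space is obtained by group completion from configurations of discs, and that its map to $A$-theory given by the Euler characteristic is the unit map \cite[\S5.3, \S6.1]{RS}. On path components their argument takes the following form.

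\begin{prop}\label{prop:discs}
Every $d$-dimensional $\xi$-manifold $W$ satisfies $[\partial W]=\chi(W)\,s$ in $\SKK^\xi_n$.
\end{prop}

\begin{proof}
The space $B_d$ is connected, so $\pi_1B\calC^\xi_{d,\partial}$ is infinite cyclic by Theorem \ref{thm:genauer}. The number $\chi(V)-\chi(M_0)$ attached to a morphism $V\colon M_0\to M_1$ is locally constant and additive under composition. It therefore defines a homomorphism $\pi_1B\calC^\xi_{d,\partial}\to\ZZ$. This homomorphism takes the value $1$ on a disc, regarded as an endomorphism of the empty manifold, and so it is an isomorphism. Hence $[W]=\chi(W)[D^d]$. Now apply the functor $\partial$.
\end{proof}

\section{M\"obius manifolds}

In this section $n$ is odd.

\subsection{Definition of M\"obius manifolds}
Let $\mu$ be the non-trivial real line bundle over $S^1$.

\begin{defn}
A \emph{M\"obius $\xi$-manifold} is a closed $d$-manifold $N$ together with a smooth map $g\colon N\to S^1$ and a $\xi$-structure on
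\[E:=TN\oplus g^*\mu .\]
We write $t=w_1(g^*\mu)\in H^1(N)$. Note that $t^2=0$.
\end{defn}

A closed $\xi$-manifold is a M\"obius $\xi$-manifold with constant $g$. If $X$ is the preimage of a regular value of $g$, then cutting $N$ along $X$ gives a manifold $W$ whose boundary consists of two copies of $X$.

\begin{lem}\label{lem:cut}
If $N$ is a M\"obius $\xi$-manifold, then $W$ and $X$ carry $\xi$-structures such that $\partial W\cong X\sqcup X$ as $\xi$-manifolds. Conversely, every $\xi$-manifold $W$ with $\partial W\cong X\sqcup X$ arises in this way. Moreover, $\chi(N)=\chi(W)$.
\end{lem}

\begin{proof}
Write $S^1$ as $[0,1]$ with its endpoints identified at the regular value, and $\mu$ as $[0,1]\times\RR$ with $(0,x)\sim(1,-x)$. The pullback of $E$ to $W$ is then $TW\oplus\RR$. Over each copy of $X$, the outward normal identifies this bundle with $TX\oplus\RR\oplus\RR$. The gluing takes the outward normal of one copy to the inward normal of the other. Thus $E$ is obtained from $TW\oplus\RR$ by the clutching map $\mathrm{id}\oplus(-1)\oplus(-1)$.

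A rotation of $\RR^2$ joins this map to the identity. By homotopy lifting, a $\xi$-structure on $W$ can therefore be deformed into one that descends to $E$ if and only if it induces homotopic structures on the two copies of $X$. This proves the first statement. It also proves the second: given $W$, we glue the two copies of $X$, and we obtain $g$ from a function $W\to[0,1]$ that is regular at the boundary and has the two copies as the preimages of $0$ and $1$. Finally, $\chi(N)=\chi(W)-\chi(X)$, and $\chi(X)=0$ because $n$ is odd.
\end{proof}

\subsection{The splitting criterion}

\begin{thm}\label{thm:criterion}
The SKK sequence of $\xi$ in the odd dimension $n$ is
\begin{enumerate}
\item degenerate, if some closed $d$-dimensional $\xi$-manifold has odd Euler characteristic;
\item split, if every M\"obius $\xi$-manifold has even Euler characteristic;
\item non-split, in all other cases.
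\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:skk}, we may assume that $s$ has order two. A retraction onto $\langle s\rangle$ is a linear form on $\SKK^\xi_n/2$ that is non-zero on $s$. Hence the sequence splits if and only if $s$ is not divisible by $2$.

Let $N$ be a M\"obius $\xi$-manifold with $\chi(N)$ odd, and cut it as in Lemma \ref{lem:cut}. By Proposition \ref{prop:discs},
\[2[X]=[\partial W]=\chi(N)\,s=s .\]

Conversely, suppose that $s=2x$. Let $X$ be a closed manifold that represents the image of $x$ in $\Omega^\xi_n$. Then $x-[X]\in\langle s\rangle$, and so $2[X]=s$. In particular $X\sqcup X$ bounds a $\xi$-manifold $W$, and $\chi(W)s=s$ by Proposition \ref{prop:discs}. Thus $\chi(W)$ is odd, and Lemma \ref{lem:cut} turns $W$ into a M\"obius $\xi$-manifold of odd Euler characteristic.
\end{proof}

\begin{rem}
The map $\varepsilon$ of \eqref{cofibre} is the stable Euler characteristic through which the B\"okstedt--Madsen map is factored in \cite{RS}. Smashing \eqref{cofibre} with the Moore spectrum gives an exact sequence
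\[\pi_0(\MT\xi_d;\ZZ/2)\stackrel{\varepsilon_*}{\longrightarrow}\ZZ/2\longrightarrow\SKK^\xi_n/2,\]
in which the generator of $\ZZ/2$ goes to $s$. So the sequence is non-split exactly when $\varepsilon$ vanishes modulo $2$ on integral classes, but does not vanish on classes with $\ZZ/2$-coefficients. Theorem \ref{thm:criterion} is the geometric form of this statement.
\end{rem}

\subsection{Wu classes}
The total Wu class of a stable vector bundle $V$ is $v(V)=\Sq^{-1}w(V)$. It is multiplicative in $V$. For a real line bundle $L$ with $w_1(L)=a$ we have
\begin{equation}\label{wu-line}
v(L)=1+a+a^2+a^4+a^8+\cdots,\qquad v(L)^{-1}=1+a+a^3+a^7+\cdots .
\end{equation}
Indeed, $A=\sum_{i\ge0}a^{2^i}$ satisfies $\Sq(A)=a$ and $A(1+A)=a$.

The next lemma is well known; for (ii) compare \cite[Appendix E]{HS}.

\begin{lem}\label{lem:universal}\leavevmode
\begin{enumerate}
\item If $V$ is orientable, then $v_j(V)=0$ for odd $j$. Consequently, $v_{2k+1}=w_1z_k$ in $H^*(BO)$ for some $z_k\in H^{2k}(BO)$.
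\item If $V$ is spin, then $v_j(V)=0$ unless $4\mid j$, and $\Sq^1v_{4k}(V)=0$.
\item Every square in $H^*(BO)$ is the reduction of an integral class.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the Thom class of $-V$, and let $\theta\mapsto\overline\theta$ be the canonical anti-automorphism of the Steenrod algebra. Since $\Sq(v(V)U)=U$, we have $v_j(V)U=\overline{\Sq^j}\,U$. If $V$ is orientable, then $\Sq^1U=0$, and so $\overline\theta U=0$ for every $\theta$ in the right ideal generated by $\Sq^1$. If $V$ is spin, the same holds for the right ideal generated by $\Sq^1$ and $\Sq^2$. The Adem relations give
\begin{gather*}
\Sq^{2k+1}=\Sq^1\Sq^{2k},\qquad \Sq^{4k+2}=\Sq^2\Sq^{4k}+\Sq^1\Sq^{4k}\Sq^1,\\
\Sq^{4k}\Sq^1=\Sq^2\Sq^{4k-1}+\Sq^1\Sq^{4k}\qquad(k\geq1).
\end{gather*}
The first two relations give the vanishing of the Wu classes. The third shows, for spin $V$, that $(\Sq^1v_{4k}(V))U=\overline{\Sq^{4k}\Sq^1}\,U=0$. The kernel of $H^*(BO)\to H^*(BSO)$ is the ideal generated by $w_1$, which completes (i). For (iii), note that $w_i^2$ is the reduction of the $i$-th Chern class of the complexification.
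\end{proof}

For $x\in H^d(N)$, we write $\langle x\rangle\in\FF$ for the value of $x$ on the fundamental class.

\begin{lem}\label{lem:wu}
Let $N$ be a M\"obius $\xi$-manifold. Then, modulo $2$,
\[\chi(N)=\langle v_{d/2}(E)^2\rangle=\langle w_d(E)\rangle .\]
For $x\in H^{d-1}(N)$ and $y\in H^{d-2}(N)$ we have
\[\langle\Sq^1x\rangle=\langle(w_1(E)+t)\,x\rangle,\qquad\langle\Sq^2y\rangle=\langle(v_2(E)+t\,w_1(E))\,y\rangle .\]
\end{lem}

\begin{proof}
Since $t^2=0$, we have $v(g^*\mu)=1+t=(1+t)^{-1}$, and so $v(TN)=(1+t)\,v(E)$. The last two formulas now follow from Wu's formula for $N$. It also follows that $v_{d/2}(E)^2=v_{d/2}(TN)^2=w_d(TN)$, which evaluates to $\chi(N)$. Finally, $w_d(E)=w_d(TN)+t\,w_n(TN)$. The hypersurface $X$ is dual to $t$ and has trivial normal bundle, so $\langle t\,w_n(TN)\rangle=\chi(X)=0$.
\end{proof}

\begin{cor}\label{cor:square}
If $v_{d/2}(\xi)^2=0$ in $H^d(B)$, then the SKK sequence is split. This is the case if $\xi$ is orientable and $n\equiv1\pmod4$.
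\end{cor}

\begin{proof}
Combine Theorem \ref{thm:criterion} with Lemmas \ref{lem:wu} and \ref{lem:universal}(i).
\end{proof}

\section{Non-split sequences}

In this section $n$ is odd and all structures are stable.

\subsection{A counterexample in every odd dimension}

\begin{thm}\label{thm:every}
For every odd $n\geq1$, there is a stable tangential structure whose SKK sequence in dimension $n$ is non-split. It can be chosen to be orientable if and only if $n\equiv3\pmod4$.
\end{thm}

\begin{proof}
Let $B$ be the homotopy fibre of the map
\[w_d+\Sq^1\iota+w_1\iota\colon BO\times K(\FF,n)\longrightarrow K(\FF,d),\]
where $\iota$ is the fundamental class, and let $\xi\colon B\to BO$ be the projection. The space $B$ is connected. A bundle $E$ admits a $\xi$-structure if and only if there is a class $y$ of degree $n$ with
\begin{equation}\label{relation}
w_d(E)=\Sq^1y+w_1(E)\,y .
\end{equation}
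For a M\"obius $\xi$-manifold $N$, Lemma \ref{lem:wu} gives $\chi(N)=\langle ty\rangle$ modulo $2$. In particular, closed $\xi$-manifolds have even Euler characteristic.

Let $K\to S^1$ be the $S^n$-bundle whose monodromy is a reflection. Let $P$ be a closed connected $d$-manifold of odd Euler characteristic, for example $\RP^d$. Put $N=P\,\#\,K$, and let $g\colon N\to K\to S^1$ be obtained by collapsing the summand $P$. Then $\chi(N)=\chi(P)-2$ is odd and $t\neq0$. By Poincar\'e duality there is $y\in H^n(N)$ with $\langle ty\rangle=1$. By Lemma \ref{lem:wu}, whose proof does not use the $\xi$-structure, both sides of \eqref{relation} evaluate to $1$. As $N$ is connected, \eqref{relation} holds. So $N$ is a M\"obius $\xi$-manifold, and the sequence is non-split by Theorem \ref{thm:criterion}.

If $4\mid d$, replace $BO$ by $BSO$ and take $P=\CP^{d/2}$. Then $w_1(TN)=t$, so $E$ is orientable and the same argument applies. For $n\equiv1\pmod4$, orientable examples are excluded by Corollary \ref{cor:square}.
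\end{proof}

\subsection{Dimension one}
For $a\in H^1(Y)$, let $\ZZ^a$ be the local system on $Y$ determined by $a$. We call a class in $H_2(Y)$ \emph{$a$-integral} if it is the reduction of a class in $H_2(Y;\ZZ^a)$.

\begin{prop}\label{prop:one}
Let $\xi\colon B\to BO$ be a stable structure with $B$ connected, and put $a=w_1(\xi)$ and $b=w_2(\xi)$. The SKK sequence in dimension one is
\begin{enumerate}
\item degenerate, if each of $a^2$ and $b$ is non-zero on some $a$-integral class;
\item split, if $a^2=0$ or $b=0$;
\item non-split, in all other cases.
\end{enumerate}
\end{prop}

\begin{proof}
Two linear forms on an $\FF$-vector space take the value $1$ on a common vector if and only if both are non-zero. Call $h\in H_2(B)$ \emph{odd} if $a^2(h)=b(h)=1$. By Theorem \ref{thm:criterion}, it suffices to prove two assertions. A M\"obius $\xi$-surface of odd Euler characteristic exists if and only if there is an odd class. A closed $\xi$-surface of odd Euler characteristic exists if and only if there is an odd $a$-integral class.

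By Lemma \ref{lem:wu}, the fundamental class of a M\"obius $\xi$-surface of odd Euler characteristic maps to an odd class. For a closed $\xi$-surface, this class is $a$-integral.

Conversely, let $h$ be odd, and represent it by a map $f\colon N\to B$ from a closed connected surface. After a connected sum with $\RP^2$, mapped constantly, we may assume that $\chi(N)$ is odd. The class $t=w_1(TN)+f^*a$ satisfies $\langle t^2\rangle=\chi(N)+a^2(h)=0$. Since $N$ is non-orientable, the reduction $H^2(N;\ZZ)\to H^2(N)$ is injective. So the integral Bockstein of $t$ vanishes, and $t=w_1(g^*\mu)$ for some $g\colon N\to S^1$. The bundle $E=TN\oplus g^*\mu$ has $w_1(E)=f^*a$. It also has $w_2(E)=f^*b$, since both classes evaluate to $1$. Stable bundles over a surface are classified by $w_1$ and $w_2$, so $f$ is homotopic to a $\xi$-structure on $E$.

If $h$ is moreover $a$-integral, it is represented by a closed connected surface with $w_1(TN)=f^*a$. Then $\chi(N)=a^2(h)=1$ modulo $2$, and we can take $g$ to be constant.
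\end{proof}

\subsection{Bosonic symmetry types}
Let $Y$ be a connected CW complex and let $a\in H^1(Y)$. Let $\xi(Y,a)$ be the structure whose total space is the homotopy pullback of
\[Y\stackrel{a}{\longrightarrow}K(\FF,1)\stackrel{w_1}{\longleftarrow}BO .\]
A $\xi(Y,a)$-structure on a bundle $E$ over $N$ consists of a map $f\colon N\to Y$ and an identification of $w_1(E)$ with $f^*a$. If $Y=BG$ for a compact Lie group $G$, then $a$ is a homomorphism $G\to\{\pm1\}$, and $\xi(Y,a)$ is the \emph{bosonic symmetry type} with structure group the fibre product of $O$ and $G$ over $\{\pm1\}$.

\begin{thm}\label{thm:bosonic}
The SKK sequence of $\xi(Y,a)$ is degenerate if $n\equiv3\pmod4$. If $n\equiv1\pmod4$, it is
\begin{enumerate}
\item degenerate, if $a^2$ is non-zero on some $a$-integral class of $H_2(Y)$;
\item split, if $a^2=0$;
\item non-split, if $a^2\neq0$ and $a^2$ vanishes on all $a$-integral classes.
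\end{enumerate}
\end{thm}

\begin{proof}
Every oriented manifold admits the structure, and $\chi(\CP^{2k})$ is odd. This settles the case $n\equiv3\pmod4$.

Let $n=1$. The projection $B\to Y$ has a section, given by the line bundle with first Stiefel--Whitney class $a$. So $a^2$ is non-zero, or non-zero on an $a$-integral class, in $B$ if and only if this is so in $Y$. The class $b$ is non-zero on a $2$-sphere in the fibre $BSO$. The assertion thus follows from Proposition \ref{prop:one}.

Now let $n=4k+1$. Multiply the surfaces obtained for $n=1$ by $\CP^{2k}$. This gives a closed $\xi$-manifold of odd Euler characteristic in case (i), and a M\"obius $\xi$-manifold of odd Euler characteristic in case (iii). On the other hand, Lemmas \ref{lem:wu} and \ref{lem:universal}(i) show that every M\"obius $\xi$-manifold satisfies
\[\chi(N)=a^2(h)\pmod 2,\qquad\text{where } h=f_*\bigl(z_k(E)^2\cap[N]\bigr)\in H_2(Y).\]
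Hence $\chi(N)$ is even in case (ii). If $N$ is a closed $\xi$-manifold, then $[N]$ is the reduction of a class with coefficients in $\ZZ^{f^*a}$. So $h$ is $a$-integral by Lemma \ref{lem:universal}(iii), and $\chi(N)$ is even in case (iii). Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\begin{exa}\label{exa:quaternion}
Let $G=Q_8$, and let $a$ have kernel $\langle j\rangle$. Then $a^2\neq0$, because $a$ does not lift to a homomorphism to $\ZZ/4$. Every element outside $\langle j\rangle$ has square $-1$. A $\xi$-structure on the connected sum of $r$ projective planes gives such elements $x_1,\dots,x_r$ with $x_1^2\cdots x_r^2=1$, so $r$ is even. Thus all closed $\xi$-surfaces have even Euler characteristic, and we are in case (iii). \emph{The sequence is non-split in every dimension $4k+1$.}

In dimension one the relation $2[X]=s$ can be seen directly. Let $X$ be the oriented circle with holonomy $j$. A pair of pants leads from $X\sqcup X$ to a circle with holonomy $j^2=i^2$. This circle bounds a M\"obius band whose core has holonomy $i$. The union has Euler characteristic $-1$.
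\end{exa}

\subsection{Fermionic symmetry types with cyclic group}
For $m\geq1$, let $\xi_m$ be the structure with group $\Spin\times_{\{\pm1\}}\ZZ/2m$. Let $\lambda$ be the complex line bundle over $B\ZZ/m$ given by the standard character, and let $c\in H^2(B\ZZ/m)$ be the reduction of $c_1(\lambda)$. A $\xi_m$-structure on $E$ is a map $f$ to $B\ZZ/m$ together with a spin structure on $E\oplus f^*\lambda$. We omit $f^*$ from the notation.

\begin{thm}\label{thm:cyclic}
The SKK sequence of $\xi_m$ is split if $n\equiv1\pmod4$ and degenerate if $n\equiv7\pmod8$. If $n\equiv3\pmod8$, it is non-split when $4\mid m$ and split otherwise. For $4\mid m$ we have
\[\Omega^{\xi_m}_3\cong\ZZ/\tfrac m2,\qquad\SKK^{\xi_m}_3\cong\ZZ/m .\]
\end{thm}

\begin{proof}
The first case follows from Corollary \ref{cor:square}. The second holds because $\HP^{2k}$ is spin and has odd Euler characteristic.

Let $d=8k+4$, and let $N$ be a M\"obius $\xi_m$-manifold. The bundle $V=E\oplus\lambda$ is spin, and $v(E)=v(V)\,v(\lambda)^{-1}$, where $v(\lambda)^{-1}$ is a power series in $c$. By Lemma \ref{lem:universal}(ii), only odd powers of $c$ contribute in degree $4k+2$. Therefore
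\[v_{4k+2}(E)=c\,z,\qquad\chi(N)=\langle c^2z^2\rangle\pmod 2,\]
where $z$ is a polynomial in $c$ and the classes $v_{4i}(V)$. By Lemma \ref{lem:universal}, we have $\Sq^1z=0$, and $z^2$ is the reduction of an integral class. Since $c_1(\lambda)$ is a torsion class, $c^2z^2$ is the reduction of an integral torsion class. If $N$ is a closed $\xi_m$-manifold, then it is oriented and $H^d(N;\ZZ)$ is torsion-free, so $\chi(N)$ is even. Thus the sequence is not degenerate.

If $m$ is odd, then $c=0$ and the sequence is split. If $m\equiv2\pmod4$, then $c=u^2$ for a class $u$ of degree one. We have $w_1(E)=0$ and $v_2(E)=u^2$, so Lemma \ref{lem:wu} gives
\[\chi(N)=\langle u^4z^2\rangle=\langle\Sq^1(u^3z^2)\rangle=\langle tu^3z^2\rangle=\langle\Sq^2(tuz^2)\rangle\pmod 2 .\]
The last term vanishes, because $\Sq^2(tu)=t^2u^2=0$, $\Sq^1(z^2)=0$ and $\Sq^2(z^2)=(\Sq^1z)^2=0$. So the sequence is again split.

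Finally, let $4\mid m$, so that $H^*(B\ZZ/m)=\Lambda[u]\otimes\FF[c]$ with $|u|=1$. We first compute $\Omega^{\xi_m}_3$; for $m=4$ this group appears in \cite{DDHM}. It is the reduced spin bordism of the Thom spectrum of $\lambda-2$, so there is an Atiyah--Hirzebruch spectral sequence with
\[E^2_{p,q}=H_p(B\ZZ/m;\Omega^{\Spin}_q),\qquad\Omega^{\Spin}_q=\ZZ,\ \ZZ/2,\ \ZZ/2,\ 0\quad(q=0,1,2,3).\]
The differential $d_2$ from the row $q=1$ is dual to $x\mapsto\Sq^2x+cx$. The one from the row $q=0$ is reduction modulo $2$ followed by this dual \cite{Teichner}. The operation sends $1$ to $c$ and $u$ to $uc$. Hence $d_2\colon E^2_{2,1}\to E^2_{0,2}$ and $d_2\colon E^2_{3,1}\to E^2_{1,2}$ are isomorphisms, and $d_2\colon E^2_{3,0}=\ZZ/m\to E^2_{1,1}=\ZZ/2$ is surjective. It follows that the fundamental class identifies $\Omega^{\xi_m}_3$ with the subgroup of index two in $H_3(B\ZZ/m;\ZZ)=\ZZ/m$.

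This subgroup has even order. Let $X$ represent its element of order two, choose $W$ with $\partial W\cong X\sqcup X$, and let $N$ be the corresponding M\"obius $\xi_m$-manifold. A fundamental chain of the oriented manifold $W$ maps to an integral chain in $N$. This chain reduces to a fundamental cycle of $N$ modulo $2$, and its boundary is twice a fundamental cycle of $X$. So the integral Bockstein of $f_*[N]\in H_4(B\ZZ/m)$ is $f_*[X]\neq0$. Thus $f_*[N]\neq0$. Since $c^2$ generates $H^4(B\ZZ/m)$ and $v_2(E)=c$, we conclude that $\chi(N)=\langle c^2\rangle=1$ modulo $2$.

The products $N\times\HP^{2k}$ are M\"obius $\xi_m$-manifolds of odd Euler characteristic, so the sequence is non-split in every dimension $8k+3$. A non-split abelian extension of $\ZZ/\frac m2$ by $\ZZ/2$ is cyclic, which gives $\SKK^{\xi_m}_3$.
\end{proof}

Following \cite{FH}, a \emph{symmetry type} is a structure induced by a homomorphism of compact Lie groups $H\to O(n+2)$ whose image contains $SO(n+2)$.

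\begin{cor}
There is a symmetry type with non-split SKK sequence in the odd dimension $n$ if and only if $n\not\equiv7\pmod8$. In that case the kernel of $H\to O(n+2)$ can be chosen to be finite cyclic.
\end{cor}

\begin{proof}
Example \ref{exa:quaternion} and Theorem \ref{thm:cyclic} provide the examples. For any symmetry type, the surjection of compact Lie algebras $\mathfrak h\to\mathfrak{so}(n+2)$ splits, and so $\Spin(n+2)\to O(n+2)$ lifts to $H$. If $n=8k-1$, then $\HP^{2k}$ therefore admits the structure, and the sequence is degenerate.
\end{proof}

\section{$\Pin^+$-manifolds and the tenfold way}

\subsection{The structure $\Pin^+$}
A bundle admits a $\Pin^+$-structure if and only if $w_2=0$. It admits a $\Pin^-$-structure if and only if $w_2+w_1^2=0$.

\begin{thm}\label{thm:pin}
For every $k\geq0$, the SKK sequence for $\Pin^+$ in dimension $8k+1$ is split. In particular,
\[\SKK^{\Pin^+}_{8k+1}\cong\Omega^{\Pin^+}_{8k+1}\oplus\ZZ/2 .\]
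\end{thm}

\begin{proof}
Let $N$ be a M\"obius $\Pin^+$-manifold of dimension $8k+2$. Put $L=\det E$ and $a=w_1(E)$. The stable bundle $V=E-L$ has $w_1(V)=0$ and $w_2(V)=w_2(E)=0$, so it is spin. By \eqref{wu-line},
\begin{equation}\label{wu-pin}
v(E)=v(V)\,(1+a+a^2+a^4+a^8+\cdots).
\end{equation}
Put $u=v_{4k}(V)$. By Lemma \ref{lem:universal}(ii), we have
\[v_2(E)=a^2,\qquad v_{4k+1}(E)=a\,u,\qquad\Sq^1u=0 .\]
Hence $\chi(N)=\langle a^2u^2\rangle$ modulo $2$. Since $\Sq^1(tu^2)=t^2u^2=0$ and $\Sq^2(u^2)=(\Sq^1u)^2=0$, Lemma \ref{lem:wu} gives
\begin{align*}
0&=\langle\Sq^1(tu^2)\rangle=\langle(a+t)\,tu^2\rangle=\langle atu^2\rangle,\\
0&=\langle\Sq^2(u^2)\rangle=\langle a^2u^2\rangle+\langle atu^2\rangle .
\end{align*}
So $\chi(N)$ is even, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{rem}
For constant $g$, this recovers the theorem of \cite{HSV2} that closed $\Pin^+$-manifolds of dimension $8k+2$ have even Euler characteristic. The proof there is different and uses Dold's relations for $\Sq^4$.
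\end{rem}

\subsection{The tenfold way}
The ten symmetry types of the tenfold way \cite{FH} are $\Spin$, $\Spin^c$, $\Spin^h$, $\Pin^\pm$, $\Pin^c$, $\Pin^{\tilde c\pm}$ and $\Pin^{h\pm}$. The first three are orientable. The last five involve an auxiliary bundle $F$, and they exist on a bundle $E$ under the following conditions, where $w_2^+=w_2(E)$ and $w_2^-=w_2(E)+w_1(E)^2$:
\begin{itemize}
\item for $\Pin^c$, the bundle $F$ is oriented of rank two and $w_2(F)=w_2^+$;
\item for $\Pin^{\tilde c\pm}$, it has rank two, $w_1(F)=w_1(E)$ and $w_2(F)=w_2^\pm$;
\item for $\Pin^{h\pm}$, it is oriented of rank three and $w_2(F)=w_2^\pm$.
\end{itemize}

For even $n$ we use the criterion of \cite[Theorem E]{HSV1}: if $B$ has finite type, then the sequence splits if and only if all torsion classes in $\Omega^\xi_n$ have even Euler characteristic. Indeed, since $\chi(S^n)=2$, the group $\SKK^\xi_n$ consists of the pairs $(r,x)\in\ZZ\times\Omega^\xi_n$ with $r\equiv\chi(x)\pmod2$. A splitting is thus an integral lift of the homomorphism $\chi\colon\Omega^\xi_n\to\ZZ/2$.

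\begin{thm}\label{thm:tenfold}
For the ten symmetry types and $n\geq1$, the SKK sequence is as follows. If $n$ is odd, it is degenerate under the condition in the second column and split otherwise. If $n$ is even, it fails to split exactly under the condition in the third column.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\xi & n\text{ odd} & n\text{ even}\\ \hline
\Spin & n\equiv7\pmod8 & \text{never}\\
\Spin^c,\ \Spin^h & n\equiv3\pmod4 & \text{never}\\
\Pin^+ & n\equiv3\pmod4 & n\equiv0\pmod4\\
\Pin^- & n\not\equiv3\pmod8 & n\not\equiv4\pmod8\\
\Pin^{\tilde c+} & \text{always} & n\neq2\\
\Pin^c,\ \Pin^{\tilde c-},\ \Pin^{h\pm} & \text{always} & \text{always}
\end{array}
\]
\end{thm}

The first four rows, apart from the case of Theorem \ref{thm:pin}, follow from the results of \cite{HSV1} and \cite{HSV2}. We include them in the proof because it takes little extra space.

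\begin{proof}
We begin with closed manifolds of odd Euler characteristic in even dimensions. Let $L$ denote the tautological line bundle of a real projective space or bundle. The manifold $\HP^{2k}$ is spin, and so admits all ten structures. The manifold $\CP^{2k}$ admits the structures $\Spin^c$, $\Spin^h$ and $\Pin^{\tilde c\pm}$. The manifold $\RP^{4k}$ is $\Pin^+$, and $\RP^{4k+2}$ is $\Pin^-$ and hence $\Pin^{\tilde c-}$ with $F=L\oplus\RR$. Every real projective space is $\Pin^c$ and $\Pin^{h\pm}$, with $F$ either trivial or stably isomorphic to $L\oplus L$.

It remains to consider $\Pin^{\tilde c+}$ in dimensions $4k+2$. For $k=0$ take $\RP^2$ with $F=T\RP^2$. For $k\geq1$, let $L'$ be the tautological bundle of $\RP^2$, and let $M_k$ be the projective bundle of $L'\oplus L'\oplus\RR^{4k-1}$. This is an $\RP^{4k}$-bundle over $\RP^2$, so $\chi(M_k)=1$. With $x=w_1(L)$ and $x'=w_1(L')$, we have
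\[w(M_k)=(1+x')^3(1+x+x')^2(1+x)^{4k-1}=1+(x+x')+xx'+\cdots .\]
Thus $M_k$ is $\Pin^{\tilde c+}$ with $F=L\oplus L'$.

Let $n$ be odd. The examples show that the sequence is degenerate in the listed cases. In the other cases, all M\"obius $\xi$-manifolds have even Euler characteristic. For $\Pin^+$ and $d=8k+2$ this is the proof of Theorem \ref{thm:pin}, and in the remaining cases $v_{d/2}(E)=0$. For the orientable types, this vanishing is Lemma \ref{lem:universal}. For $\Pin^+$ and $d=8k+6$, it follows from \eqref{wu-pin}. For $\Pin^-$ and $d=8k+4$, the bundle $V=E\oplus\det E$ is spin, and by \eqref{wu-line} the class $v(E)=v(V)(1+a+a^3+a^7+\cdots)$ has no component of degree $4k+2$. So the sequence is split by Theorem \ref{thm:criterion}.

Let $n$ be even. The Euler characteristic of an oriented manifold is congruent modulo $2$ to its signature, which vanishes on torsion classes. This settles the orientable types.

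For the others, $\Omega^\xi_n\otimes\QQ$ is dual to the $(-1)$-eigenspace of the deck transformation on the rational cohomology of the orientation cover of $B$. This cohomology is generated by the Pontryagin classes and, if $F$ has rank two, the Euler class $e(F)$. The deck transformation fixes these generators, except that it negates $e(F)$ for $\Pin^{\tilde c\pm}$. Consequently every bordism class is torsion, unless the structure is $\Pin^{\tilde c\pm}$ and $n\equiv2\pmod4$. In that case a class is torsion if $e(F)$ is a torsion class. This holds when $F$ is a sum of two line bundles, since reflection in one of them shows that $e(F)=-e(F)$.

All the examples above are therefore torsion classes, with the possible exception of $\RP^2$ for $\Pin^{\tilde c+}$. Hence the sequence fails to split in the listed cases. The Euler characteristic of a $\Pin^{\tilde c+}$-surface is congruent modulo $2$ to the Euler number of $F$, which is an integral bordism invariant, so here the sequence splits. In the remaining cases for $\Pin^\pm$, we have seen that all closed manifolds have even Euler characteristic, so it splits as well.
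\end{proof}

\section{Concluding Remarks}

\subsection{Invertible field theories}
Let $n$ be odd and $s\neq0$. There are characters $Z\colon\SKK^\xi_n\to\mathbb{C}^\times$ with $Z(S^n)=-1$, and these are exactly the partition functions that are not bordism invariants. A splitting of \eqref{skk} is such a character with values in $\{\pm1\}$, as for the Kervaire theories of \cite{HSV1}. If the sequence is non-split, there is a manifold $X$ with $2[X]=s$, and every such character has $Z(X)=\pm i$. For example, for $\Spin\times_{\{\pm1\}}\ZZ/8$ in dimension three, the partition functions form a cyclic group of order four. A generator is not a bordism invariant, and its square is the non-trivial bordism invariant.

\subsection{Further cases}
The splitting in Theorem \ref{thm:pin} comes from a divisibility argument, and we have not given a formula for it. By \cite[Proposition 4.20]{HSV1}, any such formula has to depend on the $\Pin^+$-structure. Theorem \ref{thm:criterion} also applies to the $k$-orientable structures and the higher connective covers of $BO$ considered in \cite{HSV1}. We do not decide here, in the dimensions left open there, which of its three cases occurs for them.

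\end{document}
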